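\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\providecommand{\sym}{\operatorname{sym}}

\begin{document}

\title[Symmetric square $L$-functions over Gaussian integers]
{An asymptotic formula for the second moment of symmetric square
$L$-functions over Gaussian integers}
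\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate asymptotically the second moment of symmetric square $L$-functions
of Maass forms on the Picard manifold, uniformly on bounded segments of the
critical line. Earlier results were upper bounds, the strongest being the mean
Lindel\"of estimate of Li and Qi. The main new tool is a quadratic large sieve
inequality for narrow sectors.
\end{abstract}

\maketitle

\section{Introduction}

Let the Picard group $\Gamma=\mathbf{PSL}(2,\Z[i])$ act on the hyperbolic space
$\mathbf{H}^3$, and let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp
forms on $\Gamma\backslash\mathbf{H}^3$, with eigenvalues $1+r_j^2$ and harmonic
weights $\alpha_j$. The subject of this paper is the moment
\[
\M_2(T,t)=\sum_{r_j\le T}\alpha_j|L(\sym^2u_j,1/2+it)|^2 .
\]
In 2001 Koyama \cite{Koy} showed that the mean Lindel\"of hypothesis
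$\M_2(T,t)\ll T^{3+\epsilon}$, with polynomial dependence on $t$, leads to a
better error term in the prime geodesic theorem for $\Gamma$. The exponent $4$
was obtained by Balkanova--Chatzakos--Cherubini--Frolenkov--Laaksonen
\cite{BCCFL}. It was lowered to $11/3$ by Balkanova--Frolenkov \cite{BF} and to
$7/2$ by Qi \cite{Qi}. Recently Li--Qi \cite{LQ} reached the exponent $3$. We
replace these upper bounds by an asymptotic formula.

Let $\zeta_\kk$ be the Dedekind zeta function of $\kk=\Q(i)$, and put
\[
\mathcal P_t(T)=|\zeta_\kk(1+2it)|^2\Bigl(\log T-\frac{\sin(4t\log T)}{4t}\Bigr),
\]
the value at $t=0$ being defined by continuity.

\begin{thm}\label{thm:main}
Fix $t_0>0$. As $T\to\infty$ we have, uniformly for $|t|\le t_0$,
\[
\M_2(T,t)=\Bigl(\frac{2}{3\pi}+o(1)\Bigr)T^3\,\mathcal P_t(T).
\]
In particular, at the central point and for fixed $t\neq0$, respectively,
\[
\M_2(T,0)\sim\frac{\pi}{36}T^3\log^3T,\qquad
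\M_2(T,t)\sim\frac{2}{3\pi}|\zeta_\kk(1+2it)|^2\,T^3\log T .
\]
\end{thm}

\begin{cor}\label{cor:nonvan}
As $T\to\infty$,
\[
\sum_{\substack{r_j\le T\\ L(\sym^2u_j,1/2)\neq0}}\alpha_j
\ge\Bigl(\frac{4}{\pi^3}+o(1)\Bigr)\frac{T^3}{\log T}.
\]
\end{cor}

\begin{rem}
Both results are unconditional. The factor $\log^3T$ is the one expected for a
symplectic family. Our method gives no power saving in the error term and no
positive proportion of non-vanishing, and it does not change the exponent in the
prime geodesic theorem obtained in \cite{LQ}.
\end{rem}

We deduce Theorem \ref{thm:main} from an orthogonality relation for the sums
\[
\A_j(M,W)=M^{-1/2}\sum_{(m)}\lambda_j(m^2)W(|m|^2/M),
\]
where $\lambda_j$ are the Hecke eigenvalues and $(m)$ runs over non-zero ideals.

\begin{thm}\label{thm:orth}
Let $w\in C_c^\infty(0,\infty)$, let $W_1,W_2$ be smooth and supported in
$[1/4,4]$, and let $1\le M_2\le M_1\le T^{21/10}$. Define $\mathcal E$ by
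\begin{multline}\label{eq:orth}
\frac1{T^3}\sum_j\alpha_jw\Bigl(\frac{r_j}{T}\Bigr)\A_j(M_1,W_1)\A_j(M_2,W_2)\\
=\frac{2}{\pi^2\sqrt{M_1M_2}}\int_0^\infty x^2w(x)\,dx
\sum_{(m)}W_1\Bigl(\frac{|m|^2}{M_1}\Bigr)W_2\Bigl(\frac{|m|^2}{M_2}\Bigr)
+\mathcal E .
\end{multline}
Then
\begin{equation}\label{eq:E1}
\mathcal E\ll\Bigl(\frac{M_2}{M_1}\Bigr)^{1/2}\Bigl(1+\frac{M_1}{T^2}\Bigr)+T^{-1/4}.
\end{equation}
Moreover, for every $\delta>0$ there is $\eta>0$ such that
\begin{equation}\label{eq:E2}
\mathcal E\ll_\delta T^{-\eta}\quad\text{if}\quad M_1\le T^{2-\delta}.
\end{equation}
The implied constants depend on $w,W_1,W_2$ only through the support of $w$ and
bounds for finitely many derivatives.
\end{thm}

In \cite{BF} the Kuznetsov formula and Poisson summation lead to values of
Zagier $L$-series at the discriminants $k^2-4n^2$, and these values are bounded
one at a time. In \cite{LQ}, following Khan--Young \cite{KY}, the saving comes
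instead from Heath-Brown's quadratic large sieve \cite{HB}. We start from the
transformation used in \cite{BF} and factor the discriminant as $ab$ with
$a=k-2n$, $b=k+2n$. For $M_1=M_2=M$, the essential part of $\mathcal E$ then
resembles
\begin{equation}\label{eq:model}
\frac1{M^2}\sum_{S}\ \sum_{|c|^2\asymp D}\
\biggl|\sum_{a\in S,\ |a|^2\asymp M}\leg ac\biggr|^2,\qquad D=\frac{M^2}{T^2},
\end{equation}
where $S$ runs over a partition of $\C$ into sectors of angle about $1/T$. The
quadratic large sieve bounds \eqref{eq:model} by $T^\epsilon(M+D)/M$. This
exceeds the main term of \eqref{eq:orth} throughout the range $T\le M\le T^2$.
So two improvements are needed.

The first concerns the range $D\le M^{1-\delta}$. Theorem \ref{thm:sector} shows
that the term $M$ in the large sieve can be reduced by a power when the
coefficients lie in a narrow sector. Like the proof in \cite{HB}, ours is
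recursive. The point is that Poisson summation passes the sector condition from
the longer variable to the shorter one.

The second concerns $M$ close to $T^2$, where the factor $T^\epsilon$ must be
removed entirely. An obstacle of this kind was overcome by X.~Li \cite{Li} for
quadratic twists of modular forms. We use a positive weight for which the
functional equation annihilates all off-diagonal terms. Over $\Q$ this device
appears in \cite{Dy}, where it gives a quadratic large sieve without loss on
dyadic intervals. Theorem \ref{thm:lossless} is a Gaussian version, and we claim
no novelty for its principle. Further work is required because $a$, $b$ and $c$
need not be squarefree and we cannot afford to lose a logarithm.

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:formula} we
express $\mathcal E$ through the coefficients of Zagier $L$-series, and in
Section \ref{sec:special} we study the weight function that arises. Sections
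\ref{sec:sieve} and \ref{sec:bilinear} contain the large sieve inequalities and
their application to these coefficients. Theorem \ref{thm:orth} is established in
Section \ref{sec:orth}, and Theorem \ref{thm:main} with its corollary in Section
\ref{sec:main}.

\section{Notation and preliminary results}\label{sec:prelim}

We write $\N a=|a|^2$, $e[z]=\exp(2\pi i\Re z)$ and $\chi_l(a)=(a/|a|)^l$. In a
range of summation, $y\sim Y$ means $Y/2<y\le Y$. The exponents $\epsilon$ and
$C$ are fixed, and can be taken arbitrarily small and arbitrarily large,
respectively. The Mellin transform of $f$ is $\tilde f$. We fix a smooth
$\psi\ge0$, supported in $[1/2,2]$, with $\sum_{j\in\Z}\psi(y/2^j)=1$ for $y>0$.

A Gaussian integer is odd if it is prime to $1+i$, and primary if it is
$\equiv1\bmod(1+i)^3$. Each non-zero ideal is represented by its generator
$(1+i)^jc$ with $c$ primary. Divisors and moduli of quadratic symbols are always
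such generators. Every $a\ne0$ is uniquely of the form $a_0k^2$ with $a_0$
squarefree and $k$ one of these generators. The symbol $\sum^\flat$ indicates a
sum over primary squarefree integers. For primary $m,n$ we have
$(\frac mn)=(\frac nm)$. The Gaussian form of Heath-Brown's inequality, due to
Onodera \cite{On}, states that for $A,D\ge1$ and $\x=(x_a)$ supported on
squarefree integers,
\begin{equation}\label{eq:HB}
\sumf_{\N m\le D}\biggl|\sum_{\N a\le A}x_a\leg am\biggr|^2
\ll(AD)^\epsilon(A+D)\|\x\|^2,\qquad\|\x\|^2=\sum_a|x_a|^2 .
\end{equation}

For primary squarefree $f$ and $l\ne0$, the series
$L_f(s,l)=\sum_{a\ne0}(\frac af)\chi_l(a)\N a^{-s}$ is entire. Splitting $a$ into
classes modulo $f$ and using \cite[Lemma 2.1]{BF}, one finds
\begin{equation}\label{eq:FE}
L_f(s,l)=(-i)^{|l|}\pi^{2s-1}\frac{\Gamma(1-s+|l|/2)}{\Gamma(s+|l|/2)}\,
\frac{\chi_l(f)\mathfrak g(f)}{\N f^{s}}\,L_f(1-s,-l),
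\end{equation}
where $\mathfrak g(f)=\sum_{b\bmod f}(\frac bf)e[b/f]$. We have
$|\mathfrak g(f)|=|f|$, and by reciprocity
$\mathfrak g(f_1f_2)=\mathfrak g(f_1)\mathfrak g(f_2)$ for coprime $f_1,f_2$. The
convexity bound gives
\begin{equation}\label{eq:convex}
L_1(it,l)\ll(|l|+|t|)^{1+\epsilon}.
\end{equation}

We normalize the Fourier coefficients and the harmonic weights by
\[
u_j=y\sum_{n\ne0}\rho_j(1)\lambda_j(n)K_{ir_j}(2\pi|n|y)e[nx],\qquad
\alpha_j=\frac{r_j|\rho_j(1)|^2}{\sinh(\pi r_j)}.
\]
All $r_j$ are positive and all $\lambda_j(m^2)$ are real. The function
\[
L(\sym^2u_j,s)=\zeta_\kk(2s)\sum_{(m)}\lambda_j(m^2)\N m^{-s}
\]
is entire, and its product with
$\gamma(s,r_j)=\pi^{-3s}\Gamma(s)\Gamma(s+ir_j)\Gamma(s-ir_j)$ is invariant under
$s\mapsto1-s$; see \cite[Section 2]{BF}. (There the sum is over elements, so that
the $L$-function is four times ours.) For
$\tau_r(n)=\sum_{(d)\mid n}(\N d/|n|)^{ir}$ we have
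\begin{equation}\label{eq:eis}
\sum_{(m)}\frac{\tau_r(m^2)}{\N m^{s}}
=\frac{\zeta_\kk(s)\zeta_\kk(s+ir)\zeta_\kk(s-ir)}{\zeta_\kk(2s)}.
\end{equation}

Let $S(m,n;c)=\sum e[(ma+na^*)/c]$, summed over $a\bmod c$ with $aa^*\equiv1$.
Let $h$ be even, holomorphic and $O((1+|r|)^{-4})$ in $|\Im r|\le1$. Motohashi's
form of the Kuznetsov formula (see \cite[Theorem 3.2]{BF2}) reads
\begin{multline}\label{eq:Kuz}
\sum_j\alpha_jh(r_j)\lambda_j(m^2)\lambda_j(n^2)
+2\pi\int_\R\frac{\tau_r(m^2)\tau_r(n^2)}{|\zeta_\kk(1+ir)|^2}h(r)\,dr\\
=\frac{\delta_{(m),(n)}}{\pi^2}\int_\R r^2h(r)\,dr
+\sum_{c\ne0}\frac{S(m^2,n^2;c)}{\N c}\,\check h\Bigl(\frac{2\pi mn}{c}\Bigr).
\end{multline}
By \cite[Lemma 3.3]{BF2},
\[
\check h(z)=\frac4{\pi^2}\int_0^{\pi/2}\cos(2\Re z\sin\tau)
\int_\R r^2h(r)\cosh(\pi r)K_{2ir}(2|z|\cos\tau)\,dr\,d\tau .
\]

\begin{lem}\label{lem:bessel}
Suppose that $\hh(u)=\int_\R r^2h(r)e^{2iru}dr$ is smooth and compactly
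supported. Then
\[
\check h(2\pi z)=\frac1{2\pi^2}\int_{-\pi}^{\pi}\int_\R
e[2z\cosh(u+i\varphi)]\,\hh(u)\,du\,d\varphi .
\]
\end{lem}

\begin{proof}
Insert $\cosh(\pi r)K_{2ir}(x)=\int_0^\infty\cos(x\sinh u)\cos(2ru)\,du$
(see \cite[10.32.7]{HMF}) and integrate over $\tau$. This gives
\[
\check h(z)=\frac1\pi\int_\R J_0\Bigl(2\sqrt{(\Re z)^2+|z|^2\sinh^2u}\Bigr)\hh(u)\,du .
\]
Integrating the stated formula over $\varphi$ gives the same result.
\end{proof}

Let $\rho_c(d)=\#\{x\bmod 2c:\ x^2\equiv d\bmod4c\}$ and
\[
\ell_c(d)=\sum_{c'\mid c}\mu(c/c')\rho_{c'}(d).
\]
Up to a constant, the Zagier $L$-series is
$\zeta_\kk(2s)\sum_{(c)}\ell_c(d)\N c^{-s}$. In Euler products, $p$ denotes an odd
prime, and we abbreviate $q=\N p$, $z=q^{-s}$.

\begin{lem}\label{lem:ell}
\textup{(i)} We have
$\sum_{m\bmod c}S(m^2,n^2;c)e[km/c]=\N c\cdot\ell_c(k^2-4n^2)$.

\textup{(ii)} For odd $c$ we have
$\ell_{(1+i)^jc}(d)=\ell_{(1+i)^j}(d)\,\ell^\circ_c(d)$, where
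$\sum_{c}\ell^\circ_c(d)\N c^{-s}=\prod_pP_p(d)$ and
\[
P_p(d)=1+\leg dpz\ \ (p\nmid d),\quad P_p(d)=1-z^2\ \ (p\,\|\,d),\quad
P_p(dp^2)=1-z^2+qz^2P_p(d).
\]

\textup{(iii)} Let $d=(1+i)^vd'$ with $d'$ odd. Then $\ell_{(1+i)^j}(d)$ depends
only on $j$, $v$ and $d'\bmod8$. It is $O(2^{\min(j,v)/2})$, and it vanishes for
$j>v+10$.

\textup{(iv)} We have $\sum_{\N c\le D}|\ell_c(0)|\ll D$.
\end{lem}

\begin{proof}
Open the Kloosterman sum and replace $m$ by $a^*m$. The sum over $a$ becomes the
Ramanujan sum at $m^2+km+n^2$. The substitution $x=2m+k$ shows that this
polynomial has $\rho_{c'}(k^2-4n^2)$ roots modulo $c'$, and (i) follows.

By the Chinese remainder theorem, (ii) holds with
$P_p(d)=(1-z)\sum_jR_j(d)z^j$, where $R_j(d)$ counts the square roots of $d$
modulo $p^j$. The three formulas follow from Hensel's lemma and from
$R_j(dp^2)=qR_{j-2}(d)$, $j\ge2$.

An integer $\equiv1\bmod(1+i)^5$ is a square in $\Q_2(i)$. Hence the number of
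square roots of $d'$ modulo $(1+i)^n$ is bounded, depends only on $d'\bmod8$ and
$n$, and is constant for $n\ge5$. This gives (iii). Finally,
$P_p(0)=(1-z^2)/(1-qz^2)$. Thus $\ell_c(0)\ll|c|$, and $\ell_c(0)=0$ unless the
odd part of $c$ is a square. This gives (iv).
\end{proof}

\section{Explicit formula for the off-diagonal term}\label{sec:formula}

In this section and the next we keep the assumptions of Theorem \ref{thm:orth},
with $T$ large. Let $\hat w(v)=\int_\R w(|x|)e^{2ixv}dx$. Let $\phi_0$ be a smooth
even function, supported in $[-1,1]$ and equal to $1$ near $0$. Define $h$ by
\[
\int_\R h(r)e^{2iru}dr=T\hat w(Tu)\phi_0(T^{9/10}u).
\]
Then $h$ is admissible in \eqref{eq:Kuz}, and
$h(r)=w(|r|/T)+O(T^{-C}(1+|r|)^{-C})$ for real $r$. Also
\[
\hh(u)=T^3\hh_0(Tu),\qquad
\hh_0(v)=-\tfrac14\bigl(\hat w(v)\phi_0(T^{-1/10}v)\bigr)'' .
\]
The function $\hh_0$ is even and has integral zero. Since $w$ vanishes near the
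origin, $\hat w$ has Schwartz primitives of all orders. So for every $l\ge0$
\begin{equation}\label{eq:parts}
\hh_0=\hh_l^{(l)}+O(T^{-C}),
\end{equation}
where $\hh_0$ and $\hh_l$ are supported in $|v|\le T^{1/10}$ and are Schwartz
functions uniformly in $T$.

Let $\widehat W(\xi)=\int_\C W_1(|z|^2)e[-z\xi]\,dz$, with $dz$ the Lebesgue
measure. This is a radial Schwartz function. For $\kappa\in\C$ and $\varrho>0$ put
\[
I(\kappa,\varrho)=\int_{-\pi}^\pi\int_\R
\widehat W\Bigl(\frac{\kappa-\cosh(u+i\varphi)}{\varrho}\Bigr)\hh(u)\,du\,d\varphi .
\]

\begin{lem}\label{lem:formula}
We have
\[
T^3\mathcal E=\frac1{32\pi^2}\sum_{D}\Sigma(D)+O\bigl(T\sqrt{M_1M_2}+T^{11/4}\bigr),
\]
where $D$ runs over the powers of two in $[1,T^4]$ and
\[
\Sigma(D)=\sqrt{\frac{M_1}{M_2}}\sum_{c,n\ne0}\sum_{k}
\frac{\ell_c(k^2-4n^2)}{\N c}\,\psi\Bigl(\frac{\N c}D\Bigr)
W_2\Bigl(\frac{\N n}{M_2}\Bigr)
I\Bigl(\frac k{2n},\frac{|c|}{2|n|\sqrt{M_1}}\Bigr).
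\]
\end{lem}

\begin{proof}
Replace $w(r_j/T)$ by $h(r_j)$, with negligible error, and apply \eqref{eq:Kuz}.
The diagonal gives the main term of \eqref{eq:orth}.

For the continuous spectrum, use \eqref{eq:eis} and move the contour to
$\Re s=1/2$. Weyl's bound $\zeta_\kk(1/2+ir)\ll(1+|r|)^{1/3+\epsilon}$ shows that
for $|r|\asymp T$
\[
M_i^{-1/2}\sum_{(m)}\tau_r(m^2)W_i(\N m/M_i)
\ll M_i^{1/2}|\zeta_\kk(1+ir)|^2+T^{2/3+\epsilon}.
\]
We have $\int_{|r|\asymp T}|\zeta_\kk(1+ir)|^2dr\ll T$ and
$1/\zeta_\kk(1+ir)\ll T^\epsilon$. So this part is absorbed by the error term.

Insert $1=\sum_D\psi(\N c/D)$ into the last sum in \eqref{eq:Kuz}. If $D>T^4$,
then $z=mn/c\ll T^{1/10}$. For $|u|\le1$ the $l$-th derivative in $u$ of
$\int_{-\pi}^\pi(e[2z\cosh(u+i\varphi)]-1)d\varphi$ is $O(|z|^2(1+|z|)^l)$. By
Lemma \ref{lem:bessel} and \eqref{eq:parts} we get
$\check h(2\pi z)\ll|z|^2T^{-C}$. Weil's bound now shows that these terms are
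negligible.

For $D\le T^4$ we apply Lemma \ref{lem:bessel} and pass from ideals $(m),(n)$ to
elements. Poisson summation and Lemma \ref{lem:ell}(i) give, for $\kappa\in\C$,
\[
\sum_mS(m^2,n^2;c)W_1\Bigl(\frac{\N m}{M_1}\Bigr)e\Bigl[\frac{2mn\kappa}c\Bigr]
=M_1\sum_k\ell_c(k^2-4n^2)\widehat W\Bigl(\frac{\sqrt{M_1}(k-2n\kappa)}c\Bigr).
\]
The lemma follows because $\widehat W$ is radial.
\end{proof}

\section{Special functions}\label{sec:special}

We need $I(\kappa,\varrho)$ only for $\varrho\ll T^2$. The points $\kappa=\pm1$
correspond to the vanishing of the discriminant, and we treat them first.

\begin{lem}\label{lem:I1}
We have $I(\pm1,\varrho)\ll T\min\bigl(T^2\varrho,(T^2\varrho)^{-1}\bigr)+T^{-1}$.
\end{lem}

\begin{proof}
The shift $\varphi\mapsto\varphi+\pi$ shows that $I$ is even in $\kappa$. Let
$\zeta=u+i\varphi$, so that $|1-\cosh\zeta|\asymp|\zeta|^2$. The $l$-th derivative
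in $u$ of $\widehat W((1-\cosh\zeta)/\varrho)$ is
$O(\varrho^{-l/2}(1+|\zeta|^2/\varrho)^{-2})$ if $\varrho\le1$, and $O(1)$ if
$\varrho>1$. Either estimate trivially, or integrate by parts four times using
\eqref{eq:parts}.
\end{proof}

Choose a smooth even $\psi_0$, supported in $[-2,2]$, with
$\sum_{l\in\Z}\psi_0(\varphi+\pi l)=1$. Let $\omega$ run over the powers of two in
$[T^{-2/3},2]$. Define $I_\omega$ by inserting
$\psi_0(\varphi)\psi(\varphi/\omega)$ into the integral $I$. Since $\hh$ is even,
\begin{equation}\label{eq:Isplit}
I(\kappa,\varrho)=\sum_\pm\Bigl(I_*(\pm\kappa,\varrho)
+2\sum_\omega I_\omega(\pm\kappa,\varrho)\Bigr),
\end{equation}
where $I_*$ contains a bounded weight supported on $\varphi\ll T^{-2/3}$.

\begin{lem}\label{lem:Itip}
If $|\kappa-1|\gg T^{-21/20}$, then
$I_*(\kappa,\varrho)\ll T^{-C}(1+|\kappa-1|/\varrho)^{-C}$.
\end{lem}

\begin{proof}
Here $\zeta\ll T^{-2/3}$. Hence $Z=(\kappa-\cosh\zeta)/\varrho$ satisfies
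$|Z|\asymp|\kappa-1|/\varrho$ and $\partial_u^lZ\ll|Z|T^{3l/5}$. By
\eqref{eq:parts}, each integration by parts in $u$ saves $T^{2/5}$.
\end{proof}

\begin{lem}\label{lem:Imain}
Let $U=\omega T$, and write $\kappa=1+\omega^2(\kappa_1+i\kappa_2/U)$ and
$\varrho=\sigma\omega/T$. Then
$I_\omega(\kappa,\varrho)=T\Phi(\sigma,\kappa_1,\kappa_2)$, where for
$\varrho\ll T^2$ and all $j_0,j_1,j_2\ge0$
\[
(\sigma\partial_\sigma)^{j_0}\partial_{\kappa_1}^{j_1}\partial_{\kappa_2}^{j_2}\Phi
\ll(\sigma+\sigma^{-1})^{-C}(1+|\kappa_1|+|\kappa_2|)^{-C}.
\]
\end{lem}

\begin{proof}
Put $u=v/T$ and $\varphi=\omega v'$. Then $\cosh\zeta=1+\omega^2(\phi_1+i\phi_2/U)$
with
\[
\phi_1=\frac{\cosh(v/T)\cos(\omega v')-1}{\omega^2},\qquad
\phi_2=T\sinh(v/T)\frac{\sin(\omega v')}{\omega}.
\]
We use $\widehat W(\xi/\varrho)=\varrho^2\int W_1(\varrho^2|z|^2)e[-z\xi]dz$ and
substitute $z=\omega^{-2}(\xi_1-iU\xi_2)$. This gives
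\begin{align*}
\Phi&=\sigma^2\iint W_1\bigl(\sigma^2(\xi_1^2U^{-2}+\xi_2^2)\bigr)
F(\xi_1,\xi_2)\,e[-\xi_1\kappa_1-\xi_2\kappa_2]\,d\xi_1d\xi_2,\\
F(\xi_1,\xi_2)&=\iint e[\xi_1\phi_1+\xi_2\phi_2]\,
\hh_0(v)\psi_0(\omega v')\psi(v')\,dv\,dv'.
\end{align*}
On the support of the last integrand, the map $(v,v')\mapsto(\phi_1,\phi_2)$ is
injective and has Jacobian $|\sinh\zeta|^2/\omega^2\asymp1$. Its derivatives are
$O(1+|v|)$, and $\phi_1\ll1$, $|\phi_2|\asymp|v|$. So $F$ is the Fourier transform
of a Schwartz function, uniformly in $T$ and $\omega$. If $\sigma\le1$, the factor
$W_1$ forces $|\xi_1|+|\xi_2|\gg1/\sigma$, and the lemma follows by partial
integration.

Let $\sigma>1$. Then $|\xi_1|/U+|\xi_2|\ll1/\sigma$, and
$\sigma\ll T^{11/3}\le U^{11}$. For $l\ge1$ we therefore have
\[
\partial_v^l(\xi_1\phi_1+\xi_2\phi_2)\ll(1+|v|)\sigma^{-l/11},\qquad
\partial_v^l\phi_1,\ \partial_v^l\phi_2\ll(1+|v|)\sigma^{(1-l)/11}.
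\]
Integrating by parts with \eqref{eq:parts}, we see that every derivative of $F$ is
$O(\sigma^{-C})$ in this region. Taking the geometric mean with the Schwartz
bounds, we conclude as before.
\end{proof}

\section{Quadratic large sieve inequalities}\label{sec:sieve}

In this section $c$ runs over primary integers, and $\x$ is supported on
squarefree integers. Define $g_c(d)$ by
\[
\sum_cg_c(d)\N c^{-s}=\prod_pG_p(d),\qquad G_p(d)=\frac{P_p(d)}{1-z^2/q},
\]
and put $g_c[\x]=\sum_{a,b}x_a\bar x_bg_c(ab)$. For squarefree $c$ we have
$g_c(d)=(\frac dc)$.

\begin{lem}\label{lem:psd}
The Hermitian form $g_c[\x]$ is positive semidefinite.
\end{lem}

\begin{proof}
If $p\nmid a$, let $(\delta_a,s_a,s'_a)=(0,(\frac ap),0)$. If $p\mid a$, let
$(\delta_a,s_a,s'_a)=(1,0,(\frac{a/p}p))$. By Lemma \ref{lem:ell}(ii),
\begin{equation}\label{eq:Gp}
G_p(ab)=1+\frac{s_as_bz+\bigl(q(\delta_a-\frac1q)(\delta_b-\frac1q)
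+\delta_a\delta_b\bigr)z^2+qs'_as'_bz^3}{1-z^2/q}.
\end{equation}
Every coefficient is a positive semidefinite kernel in $(a,b)$, and so is any
product of such kernels.
\end{proof}

Let $\varpi(y)=\min(1,1/y)(1+\log^2y)^{-1}$.

\begin{thm}\label{thm:lossless}
Let $A,D>0$, and let $\x$ be supported on $\N a\sim A$. Then, with an absolute
constant,
\[
\sum_c\varpi(\N c/D)\,g_c[\x]\ll(A+D)\|\x\|^2 .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:psd} we may split $\x$ into boundedly many pieces. A common
factor $1+i$ of $a$ and $b$ does not affect $g_c(ab)$. So we may assume that $\x$
is supported on one odd class modulo $8$ and on $A\le\N a\le e^{\eta_0}A$, where
$\eta_0$ is a small absolute constant.

Let $a,b$ be squarefree elements of this set, and let $\chi$ be the character of
$\kk(\sqrt{ab})/\kk$. Since $ab$ is a square in $\Q_2(i)$, we have $\chi(1+i)=1$,
and the conductor is $d=ab/(a,b)^2$. The function
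\[
\Lambda(s)=|d|^s\pi^{-s}\Gamma(s)L(s,\chi)\prod_{p\mid(a,b)}\bigl(q^s-\chi(p)+q^{1-s}\bigr)
\]
satisfies $\Lambda(s)=\Lambda(1-s)$. It is entire unless $a=b$. In that case its
only poles are simple ones at $s=1$ and $s=0$, with residues $\pm\N a/4$. Comparing
Euler factors, we find
\[
\bigl(s-\tfrac12\bigr)\Lambda(s)=\tilde{\mathcal K}(s)\,|ab|^s\sum_c\frac{g_c(ab)}{\N c^{s}},\qquad
\tilde{\mathcal K}(s)=\frac{(s-\frac12)\Gamma(s)(1+2^{-s})\zeta_\kk(2s)}
{\pi^s(1-2^{-2s-1})\zeta_\kk(2s+1)}.
\]
The function $\tilde{\mathcal K}$ is holomorphic on $\Re s\ge0$. It is positive on
$[0,1]$, because $\zeta_\kk$ is negative on $[0,1)$. All its derivatives decay
rapidly on vertical lines, since those of $1/\zeta_\kk$ grow at most polynomially
on $\Re s\ge1$. Hence its inverse Mellin transform is real and satisfies
$(y\partial_y)^j\mathcal K(y)\ll(1+y)^{-C}(1+|\log y|)^{-C}$. Shifting the contour,
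we obtain
\begin{equation}\label{eq:theta}
\Theta(y)+y\Theta(1/y)=\frac{\N a}8(1+y)\delta_{a,b},\qquad
\Theta(y)=\sum_cg_c(ab)\,\mathcal K\Bigl(\frac{\N c}{y|ab|}\Bigr).
\end{equation}

We average this identity so as to make the weight positive. Let $u_0=\log(D/A)$,
$H\ge1$, and
\[
f(e^u)=e^{-u/2}\cosh(u/H)^{-H/2}\sum_\pm\frac1{H^2+(u\pm u_0)^2},\qquad
\Omega(y)=\int_\R\mathcal K(e^v)f(ye^{-v})\,dv .
\]
Put $\sigma(u)=\frac12+\frac12\tanh(u/H)\in[0,1]$. Uniformly in $u$, $u_0$ and $H$,
\[
\frac{f(e^{u-v})}{f(e^u)}=\exp\Bigl(\sigma(u)v+O\Bigl(\frac{|v|+v^2}H\Bigr)\Bigr)
\quad\text{and}\quad
\frac{f(e^{u-v})}{f(e^u)}\ll(1+e^v)(1+v^2).
\]
Therefore $\Omega(e^u)/f(e^u)-\tilde{\mathcal K}(\sigma(u))\to0$ as $H\to\infty$,
uniformly in $u$ and $u_0$. Fix a sufficiently large absolute $H$. Then
\begin{equation}\label{eq:Omega}
\Omega\asymp f,\qquad(y\partial_y)^j\Omega\ll\Omega,\qquad
\Omega(y/A)\gg\frac A{A+D}\,\varpi(y/D).
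\end{equation}
Also $f(1/y)=yf(y)$ and $\int_0^\infty(1+y)f(y)\,dy/y\ll1$. Integrating
\eqref{eq:theta} against $f(y)\,dy/y$ gives
\begin{equation}\label{eq:exact}
\sum_cg_c(ab)\,\Omega(\N c/|ab|)=O(A)\,\delta_{a,b}.
\end{equation}
The convergence is absolute, as $g_c(ab)\ll_{a,b}1$.

Let $Q(\x)=\sum_c\Omega(\N c/A)g_c[\x]$. Let $\mathcal N<\infty$ be the maximum of
$Q$ over unit vectors with the prescribed support. Write $\N a=Ae^{u_a}$, so that
\[
\Omega(\N c/|ab|)=\Omega\bigl(e^{-(u_a+u_b)/2}\,\N c/A\bigr),\qquad
0\le u_a,u_b\le\eta_0 .
\]
Multiply \eqref{eq:exact} by $x_a\bar x_b$, sum over $a,b$, and remove $u_a,u_b$ by
partial summation. The term with $u_a=u_b=0$ is $Q(\x)$. The other terms are
integrals over $[0,\eta_0]$ or $[0,\eta_0]^2$ of similar forms, evaluated at
truncations of $\x$, with weights $O(\Omega(\N c/A))$. By Lemma \ref{lem:psd} and
the Cauchy--Schwarz inequality they are $O(\eta_0\mathcal N\|\x\|^2)$. Thus
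$\mathcal N\ll A+\eta_0\mathcal N$, and $\mathcal N\ll A$ if $\eta_0$ is small
enough. The theorem follows from \eqref{eq:Omega}.
\end{proof}

We turn to narrow sectors. All sectors have their vertex at the origin.

\begin{thm}\label{thm:sector}
For every $\delta>0$ there is $\eta>0$ with the following property. Let $X\ge2$,
$A\le X$ and $D\le X^2$, and let $\x$ be supported in a sector of angle
$X^{-\delta}$. Then
\begin{equation}\label{eq:sector}
\sumf_{\N m\le D}\biggl|\sum_{\N a\le A}x_a\leg am\biggr|^2
\ll_\delta(AX^{-\eta}+DX^\delta)\|\x\|^2 .
\end{equation}
\end{thm}

\begin{proof}
Assume that $\delta<1$ and that $X$ is large. Let $\nu_0=\lceil1/\delta\rceil$ and
$J=\lfloor X^{\delta/(2\nu_0+2)}\rfloor\ge2$. Let $\Delta(A,D)$ be the supremum of
the left side of \eqref{eq:sector} over unit vectors supported in a sector of angle
$1/J$. We prove by induction on $0\le\nu\le\nu_0$ that
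\begin{equation}\label{eq:ind}
\Delta(A,D)\ll X^\epsilon\bigl(A/J+X^\delta J^{2\nu+1}D\bigr)\qquad
(A\le X^{\nu\delta},\ D\le X^2).
\end{equation}
For $\nu=\nu_0$ this gives the theorem with $3\delta$ in place of $\delta$.

We may assume $A,D\ge1$, and we may restrict to $\N a\sim A$, $\N m\sim D$. If
$D\ge AX^{-\delta}$, then \eqref{eq:ind} follows from \eqref{eq:HB}. This covers
$\nu=0$. So let $\nu\ge1$ and $D<AX^{-\delta}\le X^{(\nu-1)\delta}$.

By duality we must bound the sum $S$ of $|F(a)|^2$ over squarefree $a$ with
$\N a\sim A$ and $|\arg a-\theta|\le1/(2J)$, where
\[
F(a)=\sumf_{\N m\sim D}y_m\leg am,\qquad\|\y\|=1 .
\]
Let $\y^{(d)}$ be the restriction of $\y$ to the multiples of $d$. The
Cauchy--Schwarz inequality and the divisor bound give
\begin{equation}\label{eq:div}
\sum_{g,r}\Bigl(\sum_d\N d^{-1/2}\|\y^{(g[r,d])}\|\Bigr)^2\ll X^\epsilon .
\end{equation}
Take a smooth $W\ge0$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. Put
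\[
S_l=\sum_{a\ne0}W(\N a/A)\chi_l(a)|F(a)|^2=S_l'+S_l'',
\]
where $S_l'$ collects the terms $a=a_0k^2$ with $\N a_0>A/J^4$. The Fej\'er kernel
$|J^{-1}\sum_{0\le l<J}\chi_l(ae^{-i\theta})|^2$ is non-negative, is $\gg1$ on the
sector, and has Fourier coefficients $O(1/J)$. Hence
\begin{equation}\label{eq:three}
S\ll\frac1JS_0'+\max_{0<|l|<J}|S_l''|+\frac1J\sum_{0<|l|<J}|S_l| .
\end{equation}

\emph{The first term.} Here $\N k\le2J^2$. Applying the dual of \eqref{eq:HB} for
each $k$, we get $S_0'/J\ll X^\epsilon(A/J+JD)$.

\emph{The second term.} Open $|F|^2$ as a sum over $m_1,m_2$, and detect
$(k,m_1m_2)=1$ by $\sum\mu(d)$ over $d\mid(k,m_1m_2)$. The sum over $k$ becomes
\[
\frac14\sum_{k\ne0}W\Bigl(\frac{\N(a_0d^2k^2)}A\Bigr)\chi_{2l}(k)
=\frac1{8\pi i}\int_{(0)}\tilde W(s)\Bigl(\frac A{\N(a_0d^2)}\Bigr)^sL_1(2s,2l)\,ds .
\]
(The factor $1/4$ allows $k$ to run over all generators.) By \eqref{eq:convex} this
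is $O(JX^\epsilon)$. We need only consider
$\N a_0\le\min(A/J^4,2A/\N d^2)\ll A/(J^2\N d)$. Write $d=d_1d_2$ with
$d_1=(d,m_1)$, so that $d_2\mid m_2$. For fixed $d_1,d_2$ the variables $m_1,m_2$
are separated. By the Cauchy--Schwarz inequality, \eqref{eq:HB} and \eqref{eq:div},
\[
S_l''\ll JX^\epsilon\sum_{d_1,d_2}\frac{A/J^2+D}{\N(d_1d_2)^{1/2}}
\|\y^{(d_1)}\|\,\|\y^{(d_2)}\|\ll X^\epsilon(A/J+JD).
\]

\emph{The third term.} Write $m_i=gf_i$ with $g=(m_1,m_2)$, and put $f=f_1f_2$. The
sum over $a$ equals
\[
\sum_{h\mid g}\mu(h)\leg hf\chi_l(h)\,\frac1{2\pi i}\int_{(-C)}
\tilde W(s)\Bigl(\frac A{\N h}\Bigr)^sL_f(s,l)\,ds .
\]
Apply \eqref{eq:FE}, and expand the dual series as
\[
L_f(1-s,-l)=\frac14L_1(2-2s,-2l)\sum_{d\mid f}\mu(d)
\sum_{a_0\ \text{squarefree}}\leg{a_0}f\frac{\chi_{-l}(a_0d^2)}{\N(a_0d^2)^{1-s}} .
\]
The gamma quotient is $O((J|s|)^{1+2C})$, and $\N(hf)\le D^2/\N g$. So the terms with
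\[
\N(a_0d^2)>Y=\frac{X^\epsilon J^2D^2}{A\,\N g}
\]
are negligible. Note that $Y\le D$. In the remaining terms we move the contour to
$\Re s=1$. No pole is crossed, since $l\ne0$. On this line the gamma quotient is
$O((|l|+|s|)^{-1})$. By \eqref{eq:convex}, its product with $L_1(2-2s,-2l)$ is
$O((J|s|)^\epsilon)$. Moreover $A^s\mathfrak g(f)\N f^{-s}\ll A\N g/D$.

Detect $(f_1,f_2)=1$ by $\sum\mu(r)$ over $r\mid(f_1,f_2)$, after writing
$\mathfrak g(f)=\mathfrak g(f_1)\mathfrak g(f_2)$. Split $d=d_1d_2$ as before. Then
$f_1$ and $f_2$ are separated, and the third term of \eqref{eq:three} is, up to a
negligible error,
\begin{equation}\label{eq:third}
\ll X^\epsilon\sum_{g,r,d_1,d_2}\frac{A\,\N g}D\,(\mathcal Q_1\mathcal Q_2)^{1/2}.
\end{equation}
Here
\[
\mathcal Q_i=\sup\frac1J\sum_{|l|<J}\
\sum_{\substack{\N a_0\le Y/\N d_i\\ a_0\ \text{squarefree}}}
\biggl|\ \sumf_nz_n\chi_l(n)\leg{a_0}n\biggr|^2,
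\]
and the supremum is over sequences with $|z_n|\le|y_{g[r,d_i]n}|$. In particular
$\N n\le D/\N(gd_i)$.

The average over $l$ now places $n$ in a sector. Indeed, Parseval's identity on the
circle gives the following form of Gallagher's lemma \cite{Gal}: for any finite
sequence $(c_n)$,
\[
\frac1J\sum_{|l|<J}\Bigl|\sum_nc_n\chi_l(n)\Bigr|^2
\ll J\int_0^{2\pi}\Bigl|\sum_{|\arg n-\vartheta|\le1/(2J)}c_n\Bigr|^2d\vartheta .
\]
We split off from $a_0$ a unit and a possible factor $1+i$, and apply quadratic
reciprocity. The induction hypothesis then yields
\[
\mathcal Q_i\ll\Delta\Bigl(\frac D{\N(gd_i)},\frac Y{\N d_i}\Bigr)\|\y^{(g[r,d_i])}\|^2
\ll\frac{X^\epsilon}{\N(gd_i)}\Bigl(\frac DJ+\frac{X^\delta J^{2\nu+1}D^2}A\Bigr)
\|\y^{(g[r,d_i])}\|^2 .
\]
By \eqref{eq:div}, the expression \eqref{eq:third} is
$O(X^\epsilon(A/J+X^\delta J^{2\nu+1}D))$. This proves \eqref{eq:ind}.
\end{proof}

We combine the two theorems in the form needed later. Let
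\[
H_p=G_p-\frac{1-z^2}{1-z^2/q}=(G_p-1)+\frac{(1-1/q)z^2}{1-z^2/q}.
\]
For primary squarefree $d$, let $g_c^d$ be the Dirichlet coefficients of
$\prod_{p\mid d}H_p\prod_{p\nmid d}G_p$. By \eqref{eq:Gp}, the forms $g_c^d[\x]$ are
again positive semidefinite.

\begin{lem}\label{lem:both}
Let $\x$ be supported on $\N a\sim A$, and let $D>0$. Then
\begin{equation}\label{eq:both}
\sum_c\varpi(\N c/D)\,g_c^d[\x]\ll\N d^\epsilon
\Bigl(\Lambda_1A+\Lambda_2\frac D{\N d}\Bigr)\|\x\|^2
\end{equation}
with $(\Lambda_1,\Lambda_2)=(1,1)$. If $0<\delta<1$, $A\le X$, and $\x$ is supported
in a sector of angle $X^{-\delta}$, one may also take
$(\Lambda_1,\Lambda_2)=(X^{-\eta},X^\delta)$ for some $\eta=\eta(\delta)>0$.
\end{lem}

\begin{proof}
Given a primary $n$, we may split $\x$ according to $a_1=(a,n)$ and the values of
$s_a,s_a'$ at all $p\mid n$. There are $O(\N n^\epsilon)$ classes. On each class the
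factors $G_p(ab)$ with $p\mid n$ are constant. The other factors are unchanged if $a$
and $b$ are divided by $a_1$, and this division maps a sector to a sector.

Let $d=1$. The first assertion is Theorem \ref{thm:lossless}, which also gives the
second if $D\ge X$. Otherwise put $D_1=DX^{\delta/4}$. For $\N c>D_1$ we have
$\varpi(\N c/D)\le X^{-\delta/4}\varpi(\N c/D_1)$, so Theorem \ref{thm:lossless}
disposes of these terms. For $\N c\le D_1$ write $c=mn$, with $m$ squarefree, $n$
squarefull and $(m,n)=1$. On each class, \eqref{eq:Gp} gives
\[
0\le g_n(ab)\le\N a_1^2\,\iota(n),\qquad
\iota(n)=\prod_{p^j\|n}q^{-\lfloor j/2\rfloor}.
\]
Apply Theorem \ref{thm:sector} to the sum over $m$, with parameters $A/\N a_1$,
$D_1/\N n$ and $\delta/4$. For some $\eta'>0$ the total is
\[
\ll X^\epsilon\bigl(AX^{-\eta'}+DX^{\delta/2}\bigr)\sum_a|x_a|^2
\sum_{\substack{\N n\le D_1\\ n\ \text{squarefull}}}\N((a,n))\,\iota(n).
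\]
The inner sum is at most
$\prod_{p\mid a}O(1)\prod_{q\le D_1}(1+O(1/q))\ll X^\epsilon$. This settles $d=1$.

For general $d$ use the classes with $n=d$. On each of them, for $p\mid d$,
\[
H_p(ab)=\frac{z+z^2}{1-z^2/q}\quad(p\nmid a_1),\qquad
H_p(ab)=\frac{qz^2(1+z)}{1-z^2/q}\quad(p\mid a_1).
\]
The Dirichlet coefficients $b_n\ge0$ of $\prod_{p\mid d}H_p$ therefore satisfy
$\sum b_n\ll\N d^\epsilon\N a_1$ and $\sum b_n/\N n\ll\N d^{\epsilon-1}$. For each $n$
apply the case $d=1$ with parameters $A/\N a_1$ and $D/\N n$, and sum over $n$.
\end{proof}

\section{Bilinear forms with coefficients of Zagier $L$-series}\label{sec:bilinear}

From now on $\x$ and $\y$ are supported on arbitrary non-zero Gaussian integers. For
powers of two $A_0,K\ge1$ put
\[
\|\x\|_{A_0,K}^2=\sum_{\N a_0\sim A_0}\Bigl(\sum_{\N k\sim K}|x_{a_0k^2}|\Bigr)^2,
\]
where $a_0$ is squarefree and $k$ runs over the chosen generators. Let
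\[
\|\x\|_*=\sum_{A_0,K}K^{1/100}\|\x\|_{A_0,K},\qquad
\|\x\|_{**}=\sum_k\Bigl(\sum_{a_0}|x_{a_0k^2}|^2\Bigr)^{1/2}.
\]

\begin{thm}\label{thm:bilinear}
Let $\x$ and $\y$ be supported on $\N a\le A$ and $\N b\le B$. Let $V$ be smooth and
supported in $[1/4,4]$, and put
\[
\mathcal B=\sum_{a,b}x_ay_b\sum_{(c)}\ell_c(ab)V(\N c/D).
\]
Then
\begin{equation}\label{eq:B1}
\mathcal B\ll(A+D)^{1/2}(B+D)^{1/2}\|\x\|_*\|\y\|_* .
\end{equation}
If $B\le X$ and $\y$ is supported in a sector of angle $X^{-\delta}$, then, with
$\eta$ as in Lemma \ref{lem:both},
\begin{equation}\label{eq:B2}
\mathcal B\ll X^\epsilon(A+D)^{1/2}(BX^{-\eta}+DX^\delta)^{1/2}\|\x\|_*\|\y\|_{**}.
\end{equation}
The constants depend on $V$ only through bounds for finitely many derivatives.
\end{thm}

\begin{proof}
Write $a=a_0k^2$ and $b=b_0l^2$, and restrict to a block $\N a_0\sim A_0$,
$\N k\sim K$, $\N b_0\sim B_0$, $\N l\sim L$. For \eqref{eq:B2} we also fix $l$, so
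that $b_0$ lies in a sector. It is enough to bound the contribution of the block by
\begin{equation}\label{eq:block}
(KL)^\epsilon(A+D)^{1/2}(\Lambda_1B+\Lambda_2D)^{1/2}\|\x\|_{A_0,K}\|\y\|_{B_0,L},
\end{equation}
where $(\Lambda_1,\Lambda_2)$ is the relevant pair from Lemma \ref{lem:both}.

Fix the exponents $v_1,v_2,j$ of $1+i$ in $a,b,c$, and the odd parts of $a,b$ modulo
$8$. By Lemma \ref{lem:ell}(iii) there are $O((KL)^\epsilon)$ choices, and
$\ell_{(1+i)^j}(ab)$ becomes a constant of size
$O(2^{\min(j,v_1)/2+\min(j,v_2)/2})$. For the odd part of $c$ we use
\[
\sum_c\ell_c^\circ(ab)V(2^j\N c/D)=\sum_cg_c(ab)V^*(2^j\N c/D),\qquad
V^*(y)=\sum_{h\ \text{primary}}\frac{\mu(h)}{\N h}V(y\N h^2).
\]
The function $V^*$ vanishes for $y>4$, and its Mellin transform is
\[
\frac{\tilde V(s)}{(1-2^{-2s-1})\zeta_\kk(2s+1)}.
\]
Moving to $\Re s=0$ and integrating by parts, we get
$(y\partial_y)^nV^*(y)\ll\varpi(y)$ for $n\le2$.

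Next we remove the square factors. Put $[n]=\sum_{0\le n'\le n}(qz^2)^{n'}$, with
$[-1]=0$. Suppose that $p^m\|k$ and $p^n\|l$, and write $G=G_p(a_0b_0)$,
$H=H_p(a_0b_0)$. Iterating the recurrence in Lemma \ref{lem:ell}(ii) gives
\begin{align*}
G_p(ab)&=[m+n]G-[m+n-1]H\\
&=[m][n]G-qz^2[m-1][n-1]G-[m-1]H-(qz^2)^m[n-1]H .
\end{align*}
Multiply over $p$. Let $d_0,d_1,d_2$ be the products of the primes at which the
second, third and fourth terms are chosen, and let $d=d_1d_2$. We obtain
\[
g_c(ab)=\sum_{d_0,d_1,d_2}\mu(d_0d)\sum_{(d_0f_1f_2)^2c'=c}
\theta_1(k,f_1)\,\theta_2(l,f_2)\,\N(d_0f_1f_2)\,g^d_{c'}(a_0b_0).
\]
Here $\theta_1,\theta_2\in\{0,1\}$ also depend on $d_0,d_1,d_2$. They vanish unless
$d_0d_1f_1\mid k$ and $d_0d_2f_2\mid l$, respectively.

Fix $d_0,d_1,d_2$ and dyadic ranges $\N f_i\sim F_i$, and put
$D'=2^{-j}D(F_1F_2\N d_0)^{-2}$. Separate $f_1$ and $f_2$ from $c'$ in $V^*$ by partial
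summation. Then apply the Cauchy--Schwarz inequality for the forms $g^d_{c'}$, and
Lemma \ref{lem:both}. The contribution is
\begin{equation}\label{eq:piece}
\ll\frac{(KL)^\epsilon}{\N d_0}(\mathcal X_1\mathcal X_2)^{1/2}\|\x'\|\,\|\y'\|,
\end{equation}
where
\begin{align*}
\mathcal X_1&=2^{\min(j,v_1)}(F_1\N d_0)^2\Bigl(A_0+\frac{D'}{\N d}\Bigr),&
x'_{a_0}&=\sum_{\N k\sim K,\ d_1\mid k}|x_{a_0k^2}|,\\
\mathcal X_2&=2^{\min(j,v_2)}(F_2\N d_0)^2\Bigl(\Lambda_1B_0+\Lambda_2\frac{D'}{\N d}\Bigr),&
y'_{b_0}&=\sum_{\N l\sim L,\ d_2\mid l}|y_{b_0l^2}| .
\end{align*}
If the piece is not empty, then $2^{v_1}(F_1\N(d_0d_1))^2A_0\ll K^2A_0\ll A$. Also
$2^j(F_1\N d_0)^2D'\le D$. Hence $\mathcal X_1\ll(A+D)/\N d_1$. In the same way
$\mathcal X_2\ll(\Lambda_1B+\Lambda_2D)/\N d_2$. By the Cauchy--Schwarz inequality and
the divisor bound,
\[
\sum_{d_1}\N d_1^{-1/2}\|\x'\|\ll K^\epsilon\|\x\|_{A_0,K},
\]
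and likewise for $\y'$. Summing \eqref{eq:piece} over $d_0,d_1,d_2,F_1,F_2$ gives
\eqref{eq:block}.
\end{proof}

For $U\ge1$, let $\mathbf 1_{A,\theta}$ be the characteristic function of
\[
\bigl\{a\ne0:\ \N a\le A,\ |\Im(ae^{-i\theta})|\le A^{1/2}/U\bigr\}.
\]

\begin{lem}\label{lem:norms}
We have
\[
U\int_0^{2\pi}\|\mathbf 1_{A,\theta}\|_*^2\,d\theta\ll A\bigl(1+A^{1/50}U^{-1/2}\bigr),
\qquad
U\int_0^{2\pi}\|\mathbf 1_{A,\theta}\|_{**}^2\,d\theta\ll A^{1+\epsilon}.
\]
\end{lem}

\begin{proof}
A given $a$ belongs to the set only for $\theta$ in a set of measure
$O(A^{1/2}/(U|a|))$. For fixed $k$, the sum of $A^{1/2}/|a_0k^2|$ over
$\N(a_0k^2)\le A$ is $O(A/\N k^2)$. Minkowski's inequality gives the second bound.

For the first, let $Y=A_0K^2\ll A$ and $\vartheta=(A/Y)^{1/2}/U$. Suppose that
$a_0k_1^2$ and $a_0k_2^2$ lie in the block and in the set. Then $k_1\bar k_2$ has
modulus $\asymp K$ and lies within an angle $O(\vartheta)$ of a coordinate axis. By the
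divisor bound there are $O(K^\epsilon(K+K^2\min(1,\vartheta)))$ such pairs $k_1,k_2$.
Since $\min(1,\vartheta)\le\vartheta^{1/2}$, we get
\[
U\int_0^{2\pi}\|\mathbf 1_{A,\theta}\|_{A_0,K}^2\,d\theta
\ll A(Y/A)^{1/4}K^\epsilon\bigl(K^{-1}+U^{-1/2}\bigr).
\]
Now sum over the dyadic values $Y\ll A$ and $K\ll A^{1/2}$ by Minkowski's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:orth}}\label{sec:orth}

We start from Lemma \ref{lem:formula}. Put $\lambda=M_1/T^2$. Since
$T\sqrt{M_1M_2}=T^3\lambda(M_2/M_1)^{1/2}$, the error term in that lemma is acceptable
for both \eqref{eq:E1} and \eqref{eq:E2}. Let $a=k-2n$ and $b=k+2n$.

By Lemmas \ref{lem:ell}(iv) and \ref{lem:I1}, the terms with $ab=0$ contribute
$O(T\sqrt{M_1M_2})$ to $\sum_D\Sigma(D)$. In the other terms we insert
\eqref{eq:Isplit}. The symmetry $k\mapsto-k$ allows us to take the plus sign. As
$|k/2n-1|\gg T^{-21/20}$, Lemma \ref{lem:Itip} shows that $I_*$ contributes a
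negligible amount. It remains to estimate the contribution $\Sigma_\omega(D)$ of
$I_\omega$. Put
\[
U=\omega T\ge T^{1/3},\qquad D=\sigma_0^2\,\omega^2\lambda M_2 .
\]

We localize the argument of $n$ by inserting
$1=U\int_0^{2\pi}\psi_1(U(\arg n-\theta))\,d\theta$. Here $\psi_1$ is smooth,
supported in $[-1,1]$ and has integral $1$. For fixed $\theta$ introduce real
coordinates by
\[
a=\omega^2\sqrt{M_2}\,e^{i\theta}\Bigl(a_1+\frac{ia_2}U\Bigr),\qquad
b=\sqrt{M_2}\,e^{i\theta}\Bigl(b_1+\frac{ib_2}U\Bigr).
\]
Then $n=\sqrt{M_2}\,e^{i\theta}(n_1+in_2/U)$ with $n_i=(b_i-\omega^2a_i)/4$. The
factors $W_2$ and $\psi_1$ restrict us smoothly to $n_1\asymp1$, $n_2\ll1$. With
$n_0=|n_1+in_2/U|$, the variables of Lemma \ref{lem:Imain} are
\[
\kappa_1=\frac{a_1n_1+a_2n_2U^{-2}}{2n_0^2},\qquad
\kappa_2=\frac{a_2n_1-a_1n_2}{2n_0^2},\qquad
\sigma=\frac{\sigma_0}{2n_0}\Bigl(\frac{\N c}D\Bigr)^{1/2}.
\]
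In particular $|\kappa_1|+|\kappa_2|\asymp|a_1|+|a_2|$. So the weight attached to
$\ell_c(ab)$ is
\[
\Bigl(\frac{M_1}{M_2}\Bigr)^{1/2}\frac TD\,(\sigma_0+\sigma_0^{-1})^{-C}
\]
times a function of $(a_1,a_2,b_1,b_2,\N c/D)$ which is Schwartz uniformly in all
parameters.

Split this function smoothly into parts on which
$1+|a_1|+|a_2|+|b_1|+|b_2|\asymp R$, for $R=1,2,4,\dots$. By Fourier inversion each
part is a superposition, of total mass $O(R^{-C})$, of products $x_ay_bV(\N c/D)$. Here
$V$ has any prescribed number of bounded derivatives, and
\[
|\x|\le\mathbf 1_{A,\theta},\qquad|\y|\le\mathbf 1_{B,\theta},\qquad
A\asymp R^2\omega^4M_2,\qquad B\asymp R^2M_2 .
\]
Since $M_2\le T^{21/10}$ and $U\ge T^{1/3}$, Lemma \ref{lem:norms} gives
\[
U\int_0^{2\pi}\|\mathbf 1_{A,\theta}\|_*\|\mathbf 1_{B,\theta}\|_*\,d\theta
\ll R^3\omega^2M_2 .
\]
All powers of $R$ and $\sigma_0^{\pm1}$ are absorbed by the rapid decay. Hence
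\eqref{eq:B1} yields
\begin{equation}\label{eq:final}
\Sigma_\omega(D)\ll T^3\Bigl(\frac{M_2}{M_1}\Bigr)^{1/2}
\frac{(\omega^4+\omega^2\lambda)^{1/2}\,(1+\lambda)^{1/2}}{(\sigma_0+\sigma_0^{-1})^{C}} .
\end{equation}
The sums over the dyadic values of $D$ and $\omega$ converge geometrically. This proves
\eqref{eq:E1}.

Now let $\lambda\le T^{-\delta}$, where we may assume $\delta<1/4$. The parts with
$R>T^{1/10}$ are negligible. For the others, $B\le X=T^3$. The factor
$(1+\lambda)^{1/2}$ in \eqref{eq:final} came from $(B+D)^{1/2}$, and we improve it as
follows. To the terms with $\N b\le B/U$ we apply \eqref{eq:B1} with $B/U$ in place of
$B$. The remaining $b$ lie in two sectors of angle $O(U^{-1/2})$, which is less than
$X^{-\delta/6}$. To these we apply \eqref{eq:B2} with $\delta/6$ in place of $\delta$,
together with both bounds of Lemma \ref{lem:norms}. As a result, $(1+\lambda)^{1/2}$ is
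replaced by
\[
T^\epsilon\bigl(U^{-1}+T^{-3\eta(\delta/6)}+\lambda T^{\delta/2}\bigr)^{1/2}.
\]
This is bounded by a negative power of $T$, and \eqref{eq:E2} follows.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

All estimates below are uniform for $0<|t|\le t_0$, and so extend to $t=0$ by
continuity. Fix a non-negative $w\in C_c^\infty(0,\infty)$. For a sequence $Z=(Z_j)$ put
\[
\|Z\|_w^2=T^{-3}\sum_j\alpha_jw(r_j/T)|Z_j|^2 .
\]
Let $M\le T^{21/10}$, and let the functions $W_j$ be supported in $[1/2,2]$ and have
uniformly bounded derivatives. Mellin inversion and \eqref{eq:E1} give
\begin{equation}\label{eq:single}
\bigl\|(\A_j(M,W_j))_j\bigr\|_w\ll(1+M/T^2)^{1/2}.
\end{equation}

From now on let
\[
Z_j=\frac{\gamma(1/2+it,r_j)}{|\gamma(1/2+it,r_j)|}L(\sym^2u_j,1/2+it).
\]
The function $2se^{s^2+t^2}/(s^2+t^2)$ is odd and has residue $1$ at $s=\pm it$. So the
functional equation gives $Z_j=\sum_{(m)}\lambda_j(m^2)|m|^{-1}V(\N m,r_j)$, where
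\[
V(y,r)=\frac1{2\pi i}\int_{(2)}\frac{\gamma(1/2+s,r)}{|\gamma(1/2+it,r)|}\,
\zeta_\kk(1+2s)\,y^{-s}e^{s^2+t^2}\frac{2s\,ds}{s^2+t^2}.
\]
The integrand is regular at $s=0$. Put
\[
V_0(y)=\Re(\beta y^{-it}),\qquad
\beta=2\pi^{-3it}\frac{\Gamma(1/2+it)}{|\Gamma(1/2+it)|}\,\zeta_\kk(1+2it)
=\frac\pi{4it}+O(1).
\]
Move the contour far to the right, or to $\Re s=-1/4$. For $r\asymp T$, Stirling's
formula gives
\[
V(y,r)\ll(T^2/y)^C,\qquad V(y,r)-V_0(y/r^2)\ll(y/T^2)^{1/4}+T^{-1}.
\]
The same bounds hold after applying $(y\partial_y)^l$. Let
\[
Z_j'=\sum_{M}\sum_{(m)}\frac{\lambda_j(m^2)}{|m|}
V_0\Bigl(\frac{\N m}{r_j^2}\Bigr)\psi\Bigl(\frac{\N m}M\Bigr),
\]
where $M$ runs over the powers of two in $[1,T^2]$. In $Z_j-Z_j'$, the dyadic pieces
with $M>T^{21/10}$ are negligible. We bound the others by \eqref{eq:single} and obtain
\begin{equation}\label{eq:rem}
\|Z-Z'\|_w\ll1 .
\end{equation}

Let $\mathcal L=1+\min(\log T,1/|t|)$. Since $\zeta_\kk(1+2it)\ne0$, we have
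$\mathcal P_t(T)\asymp\mathcal L^2\log T$. Also
\begin{equation}\label{eq:V0}
V_0(e^{-x})^2=4|\zeta_\kk(1+2it)|^2\sin^2\bigl(t(x+x_0)\bigr)
\end{equation}
for some $x_0=x_0(t)\ll1$. With $V_1(y)=-t\,\Im(\beta y^{-it})$ we can write
\[
V_0\Bigl(\frac y{r^2}\Bigr)=\cos\Bigl(2t\log\frac rT\Bigr)V_0\Bigl(\frac y{T^2}\Bigr)
+\frac1t\sin\Bigl(2t\log\frac rT\Bigr)V_1\Bigl(\frac y{T^2}\Bigr).
\]
The two coefficients are smooth functions of $r/T$, uniformly in $t$. In the relevant
range, $V_0$, $V_1$ and their derivatives with respect to $\log y$ are $O(\mathcal L)$.
Since $Z_j'$ is real, Theorem \ref{thm:orth} applies to each pair $M_2\le M_1$ in the
expansion of $\|Z'\|_w^2$. We use \eqref{eq:E2} if $M_1\le T^{2-\delta}$, and
\eqref{eq:E1} otherwise. The errors add up to
\[
O(\delta\mathcal L^2\log T)+O_\delta(\mathcal L^2),
\]
where the first constant does not depend on $\delta$. As $\delta>0$ is arbitrary, this is
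$o(\mathcal P_t(T))$. The main terms add up to
\[
\frac2{\pi^2}\int_0^\infty x^2w(x)\sum_{\substack{(m)\\ \N m\le T^2}}\frac1{\N m}
V_0\Bigl(\frac{\N m}{x^2T^2}\Bigr)^2dx+O(\mathcal L^2).
\]
There are $\pi y/4+O(y^{1/2})$ ideals of norm at most $y$. By \eqref{eq:V0}, the inner
sum is therefore
\[
\pi|\zeta_\kk(1+2it)|^2\int_0^{2\log T}\sin^2(tv)\,dv+O(\mathcal L^2)
=\pi\mathcal P_t(T)+O(\mathcal L^2).
\]
Together with \eqref{eq:rem}, this proves
\begin{equation}\label{eq:smooth}
\sum_j\alpha_jw\Bigl(\frac{r_j}T\Bigr)|L(\sym^2u_j,1/2+it)|^2
=\Bigl(\frac2\pi\int_0^\infty x^2w(x)\,dx+o(1)\Bigr)T^3\mathcal P_t(T).
\end{equation}

The function $\mathcal P_t(T)$ is increasing in $T$. Summing \eqref{eq:smooth}
dyadically, we see that for fixed $\varepsilon>0$ the forms with $r_j\le\varepsilon T$
contribute $O(\varepsilon^3T^3\mathcal P_t(T))$ to $\M_2(T,t)$. Now approximate the
characteristic function of $[\varepsilon,1]$ from above and below by smooth functions,
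and let $\varepsilon\to0$. Theorem \ref{thm:main} follows.\qed

\begin{proof}[Proof of Corollary \ref{cor:nonvan}]
For $t=0$ we have $Z_j=L(\sym^2u_j,1/2)$ and $V_0(y)=\frac\pi4\log(1/y)+O(1)$. Apply
Theorem \ref{thm:orth} to the pieces of $Z'$, taking $M_2=1$ and choosing $W_2$ so that
$\A_j(1,W_2)=1$. Use \eqref{eq:E2} for $M_1\le T$ and \eqref{eq:E1} for $M_1>T$. With
\eqref{eq:rem} and the Cauchy--Schwarz inequality, this gives
\[
\sum_j\alpha_jw\Bigl(\frac{r_j}T\Bigr)L(\sym^2u_j,1/2)
=\frac{T^3\log T}\pi\int_0^\infty x^2w(x)\,dx+O(T^3).
\]
We have $\mathcal P_0(T)=\frac{\pi^2}{24}\log^3T$. By \eqref{eq:smooth} and the
Cauchy--Schwarz inequality,
\[
\sum_{L(\sym^2u_j,1/2)\ne0}\alpha_jw\Bigl(\frac{r_j}T\Bigr)
\ge\Bigl(\frac{12}{\pi^3}\int_0^\infty x^2w(x)\,dx+o(1)\Bigr)\frac{T^3}{\log T}.
\]
It remains to let $w$ increase to the characteristic function of $(0,1)$.
\end{proof}

\end{document}
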